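\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}
\usepackage{hyperref}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\nm}{\|\cdot\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The range of Besicovitch covering numbers\\ for shifts with a given discrete spectrum}
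\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x\in A^\Z$ be generic for an ergodic measure with discrete spectrum $\Lambda$. Up to a linear rescaling of $\eps$, the Besicovitch covering numbers $\cN_\eps$ of its orbit are an invariant for block code equivalence. Kasjan and Keller realized the power laws $\eps^{-a}$, $a>1$, over the golden rotation. We determine the whole range of this invariant for every countably infinite group $\Lambda$, by explicit necessary and sufficient conditions. For an irrational rotation the only condition is that $\eps\,\cN_\eps$ be non-increasing up to a bounded factor. For other spectra there are also arithmetic restrictions, which amorphic complexity does not detect. Every possible growth is attained by a minimal mean equicontinuous $0$-$1$-subshift and, with exactly one kind of exception, by a measure with support $\{0,1\}^\Z$. As a consequence, every $\Lambda$ carries a continuum of fully supported measures with the same amorphic complexity and with no block code, in either direction, between generic points of any two of them.
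\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{MSC 2020 classification:} 37A35, 37B10, 22C05}}

\tableofcontents

\section{Introduction}

\subsection{Covering numbers of shift orbits}

Fix a finite alphabet $A$ and let $\sigma$ be the shift on $A^\Z$. The \emph{Besicovitch pseudo-metric}
\[
d_1(x,y):=\limsup_{n\to\infty}\frac1{2n+1}\#\{|i|\le n:x_i\ne y_i\}
\]
measures how often two sequences disagree. For $X\subseteq A^\Z$ we write $\cN_\eps(X)$ for the least cardinality of a cover of $X$ by open $d_1$-balls with radius $\eps$ and centres in $X$. The orbit $\cO(x)$ has finite covering numbers exactly when $x$ is mean almost periodic. If $x$ is generic\footnote{Genericity refers to averages over $\{-n,\dots,n\}$.} for an ergodic measure $\mu$, this happens if and only if $\mu$ has discrete spectrum, see \cite[Lem.~2.6, Thm.~2.9]{KK} and \cite[Thm.~3.8]{LSS}. Our subject is the quantitative form of this equivalence.

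\begin{definition}
A \emph{profile} is a non-increasing, unbounded function $F:(0,1]\to[1,\infty)$. We write $F\approx F'$ if there is $M\ge1$ such that
\[
F(M\eps)\le F'(\eps)\le F(\eps/M)\quad\text{for all sufficiently small }\eps.
\]
\end{definition}

Only the argument may be rescaled here, not the value. If a block code of length $M$ maps $x$ to $y$, then it is $M$-Lipschitz for $d_1$, so that
\begin{equation}\label{eq:code}
\cN_{M\eps}(\cO(y))\le\cN_\eps(\cO(x)).
\end{equation}
This led Kasjan and Keller \cite[Sec.~1.3]{KK} to use the $\approx$-class of $\cN_\bullet(\cO(x))$ as an invariant for block code equivalence. It is much finer than the \emph{amorphic complexity} $\lim_{\eps\to0}\log\cN_\eps/\log(1/\eps)$ of Fuhrmann, Gr\"oger and J\"ager \cite{FGJ}.

The setting includes minimal subshifts. A minimal subshift $X$ has finite covering numbers if and only if it is \emph{mean equicontinuous}, i.e.\ $d_1$ is continuous on $X\times X$ \cite[Cor.~3.7]{FGJK}. It is then uniquely ergodic with discrete spectrum (see \cite[Sec.~1.2]{KK} and the references there), and each orbit is $d_1$-dense in it. Hence
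\begin{equation}\label{eq:minimal}
\cN_\bullet(X)\approx\cN_\bullet(\cO(x))\quad\text{for all $x\in X$, if $X$ is minimal and mean equicontinuous.}
\end{equation}

\subsection{Known values of the invariant}

Earlier work provides families of examples, and mostly determines their exponents.
\begin{compactenum}[a)]
\item \emph{Roots of unity as eigenvalues.} Regular Toeplitz shifts realize a dense set of amorphic complexities in $[1,\infty)$ \cite{FGJ}. Kasjan and Keller obtain every value in $(1,\infty]$ from $\cB$-free Toeplitz sequences, and they find the critical exponent of the square-free numbers on the power exponential scale \cite[Ex.~3.17, 3.18]{KK}. Drewlo \cite[Thm.~1.2]{Dr} realizes every value in $[1,\infty)$ by regular Toeplitz arrays, also over finitely generated torsion-free nilpotent groups. For primitive constant length substitutions, Gr\"oger and Krawczyk \cite{GK} give a closed formula, extending \cite{FG}.
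\item \emph{Irrational eigenvalues.} The result closest to ours is \cite[Prop.~4.1]{KK}. For each $a>1$ it produces a measure with support $\{0,1\}^\Z$ and with the spectrum of the golden rotation whose typical points have covering numbers $\approx\eps^{-a}$. Inflation tilings are treated in \cite{BGG}. In the opposite direction, amorphic complexity is a box dimension, so it is at least the topological dimension of the underlying compact group, see \cite[Sec.~6]{FG}.
\end{compactenum}
We are not aware of an earlier description of the set of all $\approx$-classes that occur, even for a single infinite spectrum.

\subsection{Plan of the paper}

We give such a description for every countably infinite group $\Lambda$ of eigenvalues.\footnote{If $\Lambda$ is finite, the measure sits on a periodic orbit, and $\cN_\eps=\#\Lambda$ for small $\eps$.} Its simplest instance is:
\begin{equation}\label{eq:summary}
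\text{\parbox{0.85\textwidth}{\textbf{For the spectrum of any irrational circle rotation:} A profile $F$ is $\approx$-equivalent to the covering numbers of a generic orbit if and only if $\eps F(\eps)$ is non-increasing up to a bounded factor. The measure can be given full support if and only if, in addition, $\eps F(\eps)$ is unbounded.}}
\end{equation}

Section~\ref{sec:range} contains the general statements, Theorems~\ref{theo:main} and~\ref{theo:additions}, and translates them into statements about the Haar measure of balls in the dual group of $\Lambda$. In Section~\ref{sec:necessary} we prove that our conditions are necessary. To do so we split the measure of a ball into a Euclidean and a profinite factor, each of which obeys its own growth law. In Section~\ref{sec:construction} we prove that they are sufficient, by constructing windows from randomly placed translates of small neighbourhoods of $0$. No Diophantine property of the rotation is involved. Section~\ref{sec:examples} gives examples and the application to block codes. Three technical proofs are postponed to Section~\ref{sec:proofs}.

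We write $u\asymp v$ if $C^{-1}v\le u\le Cv$ for some constant $C$. The letters $c,C$ denote positive constants which may change from line to line.

\section{The range of the invariant}\label{sec:range}

\subsection{Admissible profiles}

From now on $\Lambda$ is a countably infinite subgroup of the unit circle, and $d\in\{0,1,\dots,\infty\}$ is its torsion-free rank. If $1\le d<\infty$, choose a subgroup $\Lambda_0\cong\Z^d$. Then $\Lambda/\Lambda_0$ is a torsion group, and we say that $\Lambda$ is of
\begin{compactitem}
\item \emph{type I}, if $\Lambda/\Lambda_0$ is finite, i.e.\ if $\Lambda$ is finitely generated;
\item \emph{type II}, if $\Lambda/\Lambda_0$ is infinite, but only finitely many primes are orders of its elements;
\item \emph{type III}, if infinitely many primes are orders of elements of $\Lambda/\Lambda_0$.
\end{compactitem}
Any two choices of $\Lambda_0$ are commensurable, so the type depends on $\Lambda$ only.

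A positive non-increasing function $F$ has \emph{lower order $a$ with constant $c$} on an interval $I$, if
\begin{equation}\label{eq:order}
F(\delta)\ge c\,(\eps/\delta)^aF(\eps)
\end{equation}
for all $\delta\le\eps$ in $I$. We need the following conditions on a profile $F$.
\begin{itemize}
\item[(G$_d$)] $F$ has lower order $d$ on $(0,1]$ with some constant $c>0$.
\item[(U$_d$)] $\eps^dF(\eps)\to\infty$ as $\eps\to0$.
\item[(S$_d$)] There are intervals $[\delta_j,\eps_j]$ with $\eps_j\to0$ and $F(\delta_j)/F(\eps_j)\to\infty$ on which $F$ has lower order $d+1$, with a constant $c>0$ independent of $j$.
\item[(G$_\infty$)] There is $M>1$ such that $F(\eps/M)/F(\eps)\to\infty$ as $\eps\to0$.
\item[(T1)] There are $c>0$ and finite groups $\Gamma_0\subset\Gamma_1\subset\dots$ with union $\Lambda$ such that, for all $\delta\le\eps\le1$,
\[
F(\delta)\ge c\,(\eps/\delta)F(\eps)\qquad\text{or}\qquad F(\eps)\le\#\Gamma_i\le F(\delta)\ \text{ for some }i.
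\]
\item[(T2)] There is $c\in(0,1]$ such that $F(\eps/2)>F(\eps)$ implies $F(c\eps)\ge c/\eps$.
\end{itemize}
Condition (T1) says that $F$ grows at least linearly, but may pause at the values $\#\Gamma_i$. Condition (T2) says that, whenever $F$ moves, it must catch up with $1/\eps$.

\begin{definition}\label{def:admissible}
A profile is \emph{$\Lambda$-admissible} if it satisfies the conditions in the relevant line of this table:
\begin{center}
\begin{tabular}{l|l}
$\Lambda$&conditions\\\hline
$d=0$&(T1) and (T2)\\
$1\le d<\infty$, type I&(G$_d$)\\
$1\le d<\infty$, type II&(G$_d$) and (U$_d$)\\
$1\le d<\infty$, type III&(G$_d$) and (S$_d$)\\
$d=\infty$&(G$_\infty$)
\end{tabular}
\end{center}
\end{definition}

The next lemma is elementary; it is proved in Subsection~\ref{subsec:invariance}.

\begin{lemma}\label{lem:invariance}
\begin{compactenum}[a)]
\item Each of the six conditions needs to be checked for small arguments only, and it passes from $F$ to every profile $F'\approx F$.
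\item Let $0<\delta'\le\eps'$ and $M\ge1$. If $F$ has lower order $a$ with constant $c\le1$ on $(\delta',\eps')$, then it has lower order $a$ with constant $c(2M)^{-2a}$ on $[\delta'/M,M\eps']\cap(0,1]$.
\end{compactenum}
\end{lemma}

\subsection{The classification}

\begin{theorem}\label{theo:main}
Let $\Lambda$ be a countably infinite subgroup of the unit circle. For a profile $F$ the following are equivalent:
\begin{compactenum}[(i)]
\item There are a finite alphabet $A$, an ergodic measure $\mu$ on $A^\Z$ with discrete spectrum $\Lambda$, and a $\mu$-generic point $x$ such that $\cN_\bullet(\cO(x))\approx F$.
\item There is a minimal mean equicontinuous subshift $X\subseteq\{0,1\}^\Z$ with discrete spectrum $\Lambda$ such that $\cN_\bullet(X)\approx F$.
\item $F$ is $\Lambda$-admissible.
\end{compactenum}
\end{theorem}

The second theorem describes what happens if one asks for full support, as in \cite[Prop.~4.1]{KK}, or if one drops the ergodic measure altogether. For an arbitrary mean almost periodic $x$, the completion of $\Z$ for the pseudo-metric $(i,j)\mapsto d_1(\sigma^ix,\sigma^jx)$ is a compact abelian group. Let $\Lambda_x$ be the group of eigenvalues of the rotation by $1$ on it.

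\begin{theorem}\label{theo:additions}
\begin{compactenum}[a)]
\item Let $F$ be $\Lambda$-admissible. The measure in Theorem~\ref{theo:main}(i) can be chosen with support $\{0,1\}^\Z$, unless
\begin{equation}\label{eq:exception}
\Lambda\text{ is finitely generated,}\quad d=1,\quad\text{and}\quad F\approx\eps^{-1}.
\end{equation}
If \eqref{eq:exception} holds, the support of every measure as in (i) has only $O(L)$ words of length $L$.
\item Let $F$ be a profile. There is a mean almost periodic $x$ with $\Lambda_x=\Lambda$ and $\cN_\bullet(\cO(x))\approx F$ if and only if $F$ satisfies the conditions of Definition~\ref{def:admissible} with {\rm(T2)} left out.
\end{compactenum}
\end{theorem}

Both proofs are completed in Subsection~\ref{subsec:conclusion}.

\subsection{Covering numbers and Haar measure}

Let $G$ be the dual of the discrete group $\Lambda$, written additively, and let $\alpha\in G$ be the inclusion of $\Lambda$ in the circle. Then $G$ is compact, metrizable and infinite, its normalized Haar measure $\lambda$ has no atoms, $\Z\alpha$ is dense, and the rotation by $\alpha$ has spectrum $\Lambda$. We regard the elements of $\Lambda$ as characters of $G$.

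A \emph{norm} on $G$ is a continuous, symmetric, subadditive function $\nm:G\to[0,\infty)$ that vanishes exactly at $0$. By compactness, its balls $B(\eps):=\{g:\|g\|<\eps\}$ form a neighbourhood base at $0$. We call
\[
V(\eps):=1/\lambda(B(\eps))
\]
the \emph{profile of the norm}. For a Borel map $f:G\to A$ put
\[
\varphi_f(g):=(f(g+k\alpha))_{k\in\Z},\qquad\mu_f:=\lambda\circ\varphi_f^{-1},\qquad\|g\|_f:=\lambda\{h:f(h+g)\ne f(h)\}.
\]
The function $\nm_f$ is continuous, symmetric and subadditive. If $f=1_W$ for a Borel set $W$ (a \emph{window}), we use $W$ as the index, so that $\|g\|_W=\lambda(W\triangle(W+g))$. The following facts are in substance contained in \cite[Thm.~2.10 and Sec.~2.3]{KK}; for c) see also \cite[Thm.~1.1]{Dr}.

\begin{lemma}\label{lem:dictionary}
\begin{compactenum}[a)]
\item For any norm on $G$, the covering numbers of a dense subset of $G$ lie between $V(2\eps)$ and $V(\eps/2)$.
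\item The ergodic measures on $A^\Z$ with discrete spectrum $\Lambda$ are exactly the measures $\mu_f$ for which $\nm_f$ is a norm. If $V$ is the profile of this norm, then $\cN_\bullet(\cO(x))\approx V$ for every $\mu_f$-generic $x$.
\item If $\nm_W$ is a norm with profile $V$ and $\lambda(\partial W)=0$, then $\mu_W$ is the invariant measure of a minimal mean equicontinuous subshift $X$ with $\cN_\bullet(X)\approx V$.
\end{compactenum}
\end{lemma}

\begin{proof}
a) Doubling the radii in a cover of a dense set gives a cover of $G$. On the other hand, the $\eps$-balls around a maximal $\eps$-separated subset form a cover, while the $\eps/2$-balls around it are disjoint.

b) By the Halmos--von Neumann theorem, an ergodic $\mu$ with discrete spectrum $\Lambda$ equals $\mu_f$ for some $f$ such that $\varphi_f$ is injective on a set of full measure. If $\|g\|_f=0$, then $\varphi_f(h+g)=\varphi_f(h)$ for a.e.\ $h$, so $g=0$. Conversely, each $\mu_f$ defines a factor of the rotation, so it is ergodic with discrete spectrum $\Lambda'\subseteq\Lambda$. The indicator functions of the level sets of $f$ lie in the closed span of the characters from $\Lambda'$. Hence $\nm_f$ vanishes on the annihilator of $\Lambda'$, and $\Lambda'=\Lambda$ if $\nm_f$ is a norm. For generic $x$ we have $d_1(\sigma^ix,\sigma^jx)=\mu_f\{y:y_i\ne y_j\}=\|(i-j)\alpha\|_f$, and a) applies to $\Z\alpha$.

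c) Choose $g$ such that $g+\Z\alpha$ avoids $\partial W$. Then $\varphi_W$ is continuous at $g$, so $\varphi_W(g)$ is uniformly recurrent and its orbit closure $X$ is minimal. Each $y\in X$ agrees with some $\varphi_W(h)$ outside the set $\{k:h+k\alpha\in\partial W\}$. Every orbit of the rotation visits a set with null boundary with frequency equal to its measure. Therefore $d_1(y,\varphi_W(h))=0$, the point $y$ is $\mu_W$-generic, and $d_1(\varphi_W(h),\varphi_W(h'))=\|h-h'\|_W$ for all $h,h'$. So $(X,d_1)$ is, after identifying points at distance zero, isometric to a dense subset of $G$. By a) its covering numbers are finite and $\approx V$.
\end{proof}

\subsection{Local coordinates}\label{subsec:coordinates}

Let $\Lambda_0\cong\Z^e$ be a subgroup of $\Lambda$, where $1\le e<\infty$, and let $K\subseteq G$ be its annihilator, with normalized Haar measure $\lambda_K$. As $\R^e$ is divisible, the isomorphism $\Lambda_0\to\Z^e$ extends to a homomorphism $\Lambda\to\R^e$. Its dual is a continuous homomorphism $\iota:\R^e\to G$ whose composition with $G\to G/K=\R^e/\Z^e$ is the natural projection. So each $g\in G$ has a unique representation
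\[
g=\iota(t)+k,\qquad t\in[-\tfrac12,\tfrac12)^e,\ k\in K,
\]
and we write $g=(t,k)$. In these coordinates $\lambda=\Leb\times\lambda_K$. With $|t|$ denoting the maximum norm, the coordinate map is a homeomorphism on the open set $\{|t|<1/2\}$, and $(t,k)+(t',k')=(t+t',k+k')$ whenever $|t+t'|<1/2$.

If $1\le d<\infty$, we always take $e=d$. Then $K$ is dual to the torsion group $\Lambda/\Lambda_0$, so it is profinite. If $d=0$, we put $K=G$. A \emph{chain} in an infinite profinite group $K$ is a sequence of open subgroups
\[
K=H_0\supset H_1\supset\dots,\qquad\textstyle\bigcap_iH_i=\{0\},\qquad p_i:=[H_i:H_{i+1}]\text{ prime},\qquad m_i:=[K:H_i].
\]
Every decreasing sequence of open subgroups with trivial intersection can be refined to a chain. Refining only weakens (T1), so by duality the numbers $\#\Gamma_i$ in (T1) may be taken to be the indices $m_i$ of a chain in $G$. For any chain in $K$, the primes $p_i$ are bounded in type II and unbounded in type III.

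\section{Restrictions imposed by the spectrum}\label{sec:necessary}

\subsection{Restrictions valid for all norms}

The first lemma adapts the usual proof that infinite finitely generated groups grow at least linearly.

\begin{lemma}\label{lem:profinite}
Let $K$ be an infinite profinite abelian group. Let $B_K(r)$, $0<r\le r_0$, be open symmetric sets which increase with $r$, form a neighbourhood base at $0$, and satisfy $B_K(r)+B_K(r')\subseteq B_K(r+r')$ for $r+r'\le r_0$. Put $V_K(r)=1/\lambda_K(B_K(r))$. Then there is a chain such that, for $\delta\le\eps\le r_0$,
\[
V_K(\delta)\ge\frac{\eps}{6\delta}V_K(\eps)\qquad\text{or}\qquad V_K(\eps)\le m_i\le V_K(\delta)\ \text{ for some }i.
\]
\end{lemma}

\begin{proof}
Let $H(r)$ be the open subgroup generated by $B_K(r)$. These groups are nested, and their intersection is trivial because $K$ has a neighbourhood base of open subgroups. Choose a chain containing all of them.

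Let $n=\lfloor\eps/\delta\rfloor$, and consider the word length on $H(\delta)$ with respect to $B_K(\delta)$. All elements of length at most $n$ lie in $B_K(\eps)$. If there are no others, then $B_K(\delta)\subseteq H(\delta)\subseteq B_K(\eps)$, which gives the second alternative. Otherwise all lengths $0,\dots,n$ occur. Pick $y_j$ of length $3j$ for $0\le3j<n$. The sets $y_j+B_K(\delta)$ are disjoint subsets of $B_K(\eps)$, and there are at least $n/3\ge\eps/(6\delta)$ of them.
\end{proof}

\begin{proposition}\label{prop:necessary}
The profile $V$ of any norm on $G$ satisfies the conditions of Definition~\ref{def:admissible}, except possibly {\rm(T2)}.
\end{proposition}

\begin{proof}
For $d=0$ this is Lemma~\ref{lem:profinite}. Otherwise use the coordinates from Subsection~\ref{subsec:coordinates}, and choose $r_0$ with $B(r_0)\subseteq\{|t|<1/4\}$. All radii below are at most $r_0$. Define
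\[
B_0(r):=\{t:(t,0)\in B(r)\},\qquad B_K(r):=\{k:(t,k)\in B(r)\text{ for some }t\},
\]
and $V_0(r):=1/\Leb(B_0(r))$, $V_K(r):=1/\lambda_K(B_K(r))$. Both families consist of open symmetric sets and are neighbourhood bases at $0$. In both, the sum of the sets with radii $r$ and $r'$ lies in the set with radius $r+r'$. The Brunn--Minkowski inequality therefore gives
\begin{equation}\label{eq:BM}
V_0(r)\ge n^eV_0(nr)\qquad(n\in\N),
\end{equation}
so $V_0$ has lower order $e$ with constant $2^{-e}$.

Suppose that $(t,k)\in B(r)$. The fibre of $B(r)$ over $k$ is contained in $t+B_0(2r)$, and the fibre of $B(r+r')$ over $k$ contains $t+B_0(r')$. Integration over $k\in B_K(r)$ yields
\begin{equation}\label{eq:fibres}
V(r)\ge V_0(2r)V_K(r),\qquad V(r+r')\le V_0(r')V_K(r).
\end{equation}
With $r'=4r$ and \eqref{eq:BM} we get $V(r)\ge2^eV(5r)$ for small $r$. If $d=\infty$, then $e$ is arbitrary, and (G$_\infty$) follows.

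Now let $e=d<\infty$. By \eqref{eq:fibres},
\begin{equation}\label{eq:product}
V\approx V_0V_K,
\end{equation}
so by Lemma~\ref{lem:invariance}a we may argue for $V_0V_K$. It satisfies (G$_d$), because $V_0$ does and $V_K$ is non-increasing. If $K$ is infinite, then $V_K(r)\to\infty$ as $r\to0$, which gives (U$_d$).

In type III take the chain from Lemma~\ref{lem:profinite}, and for large $i$ put
\[
\delta_i':=\sup\{r:V_K(r)\ge m_{i+1}\},\qquad\eps_i':=\sup\{r:V_K(r)>m_i\}.
\]
Then $0<\delta_i'\le\eps_i'\to0$. On the possibly empty interval $(\delta_i',\eps_i')$ we have $m_i<V_K<m_{i+1}$, so $V_K$ has lower order $1$ with constant $1/6$ there. By Lemma~\ref{lem:invariance}b, $V_0V_K$ has lower order $d+1$ on $[\delta_i'/2,2\eps_i']$ with a constant independent of $i$. Its values at the two endpoints have ratio at least $p_i$. Passing to a subsequence with $p_i\to\infty$ proves (S$_d$).
\end{proof}

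\subsection{Restrictions that come from the coding}

\begin{lemma}\label{lem:coding}
Let $f:G\to A$ be such that $\nm_f$ is a norm, and let $V$ be its profile.
\begin{compactenum}[a)]
\item $V$ satisfies {\rm(T2)}.
\item If \eqref{eq:exception} holds with $F=V$, then only $O(L)$ words of length $L$ have positive $\mu_f$-measure.
\end{compactenum}
\end{lemma}

\begin{proof}
a) If $V(\eps/2)>V(\eps)$, there is $g$ with $\eps/2\le\|g\|_f<\eps$. The set $E=\{h:f(h+g)\ne f(h)\}$ has measure $\|g\|_f$, and $\nm_E\le2\nm_f$. For $h\in B(\eps/4)$ we therefore have $\lambda(E\cap(E+h))=\lambda(E)-\frac12\|h\|_E\ge\frac12\lambda(E)$. Hence
\[
\lambda(E)^2=\int\lambda(E\cap(E+h))\,d\lambda(h)\ge\tfrac12\lambda(E)\,\lambda(B(\eps/4)),
\]
and so $V(\eps/4)\ge1/(2\eps)$.

b) Here $K$ is finite, and $G$ consists of finitely many cosets of the circle $\iota(\R)$. By \eqref{eq:product}, $\Leb(B_0(\eps))\ge c\eps$ for small $\eps$. So there are numbers $t_j\searrow0$ with $\|\iota(t_j)\|_f\le Ct_j$. Approximating $t$ by integer multiples of $t_j$, we get $\|\iota(t)\|_f\le C|t|$ for all $t$. A function on a circle whose $L^1$-modulus of continuity is $O(|t|)$ agrees a.e.\ with a function of bounded variation. Thus each level set of $f$ is a finite union of arcs, up to a null set. The words of length $L$ are then determined by a partition of $G$ into $O(L)$ arcs.
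\end{proof}

\section{$0$-$1$-sequences with prescribed covering numbers}\label{sec:construction}

\subsection{Windows made of cells}

A \emph{cell} is an open symmetric neighbourhood $P$ of $0$ with $\lambda(\partial P)=0$. We write $2P=P+P$, $4P=2P+2P$ and
\[
\rho_P(g):=\frac{\lambda(P\setminus(P+g))}{\lambda(P)}.
\]
Note that $\rho_P=1$ outside $2P$. The following two results, proved in Subsections~\ref{subsec:scatter} and~\ref{subsec:window}, reduce the construction of windows to a choice of cells.

\begin{lemma}\label{lem:scatter}
Let $P$ be a cell, $Z\subseteq G$ a Borel set and $s\ge30$ an integer with $s\lambda(4P)\le10^{-3}\lambda(Z)$. There are $z_1,\dots,z_s\in Z$ with $z_i-z_j\notin4P$ for $i\ne j$ such that $E=\bigcup_i(z_i+P)$ satisfies
\[
\lambda(E)=s\lambda(P)\qquad\text{and}\qquad\lambda(E)\rho_P\le\nm_E\le2\lambda(E)\rho_P.
\]
\end{lemma}

\begin{proposition}\label{prop:window}
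Let $P_1\supseteq P_2\supseteq\dots$ be cells that form a neighbourhood base at $0$, and let $b_n>0$ satisfy
\begin{equation}\label{eq:hypotheses}
b_{n+1}\le b_n/100,\qquad\lambda(P_n)=O(b_n),\qquad\lambda(4P_n)=O(2^n\lambda(P_n)).
\end{equation}
Then there are an index $n_0$ and windows $W,W'$ such that $\lambda(\partial W)=0$, the measure $\mu_{W'}$ has support $\{0,1\}^\Z$, and $\nm_W$ and $\nm_{W'}$ are norms with
\[
\nm_W\asymp\nm_{W'}\asymp\sum_{n\ge n_0}b_n\rho_{P_n}.
\]
\end{proposition}

\begin{remark}\label{rem:tail}
Suppose that the functions $\rho_{P_n}$ are comparable, uniformly in $n$, to a non-decreasing sequence of functions. Then the terms with $n<n_0$ are bounded by a multiple of $\rho_{P_{n_0}}$, so the sum may be taken over all $n$. We shall also apply the proposition to sequences indexed by an infinite subset of $\N_0=\N\cup\{0\}$.
\end{remark}

\subsection{Cells in a profinite group}

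In this and the next two subsections, $b_n:=100^{-n}$ for $n\ge0$. Fix a chain in an infinite profinite abelian group $K$. A non-decreasing unbounded sequence of numbers $\phi_n\ge1$ is \emph{adapted} to the chain, if there is $c>0$ such that
\begin{equation}\label{eq:adapted}
n\le N\ \text{ and }\ m_i<\phi_n\le\phi_N<m_{i+1}\qquad\Longrightarrow\qquad b_N\phi_N\ge c\,b_n\phi_n.
\end{equation}
Replacing $\phi_n$ by $\max\{\phi_n,m_1\}$ preserves this property and alters only finitely many terms. So we may and do assume $\phi_0>1$ whenever the next lemma is used.

\begin{lemma}\label{lem:cells}
Let $(\phi_n)$ be adapted. There are clopen cells $Q_0\supseteq Q_1\supseteq\dots$ forming a neighbourhood base at $0$ in $K$, functions $\gamma_0\le\gamma_1\le\dots$ from $K$ to $[0,1]$, and an infinite set $J_1\subseteq\N_0$ containing $0$, such that the following holds for
\[
\psi:=\sum_{n\in J_1}b_n\gamma_n,\qquad Y_n:=\{\gamma_n<1\},
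\]
and suitable constants $C$ and $L$.
\begin{compactenum}[a)]
\item $\gamma_n\le\rho_{Q_n}\le4\gamma_n$, $\ \lambda_K(Q_n)\le1/\phi_n$, and $\lambda_K(4Q_n)\le4\lambda_K(Q_n)$.
\item $\max\{\phi_n/3,\phi_{n-L}\}\le1/\lambda_K(Y_n)\le\phi_n$ for $n\ge L$.
\item $\sum_{n\in J_1}1/\phi_n<\infty$, and $\phi_n>\phi_{n-1}$ for $n\in J_1\setminus\{0\}$.
\item $\{\psi<b_N/2\}\subseteq Y_N\subseteq\{\psi\le Cb_N\}$ for all $N$.
\end{compactenum}
\end{lemma}

\begin{proof}
Identify $H_i/H_{i+1}$ with $\Z/p_i\Z$. For $k\in H_i$ let $|k|_i$ be the least absolute value of an integer representing the class of $k$, and let $|k|_i=\infty$ for $k\notin H_i$. Define $i=i(n)$ by $m_i<\phi_n\le m_{i+1}$, and put
\[
\ell_n:=m_{i+1}/\phi_n\in[1,p_i),\qquad\gamma_n(k):=\min\{1,|k|_i/\ell_n\},\qquad Q_n:=\{\gamma_n<1/4\}.
\]
As long as $i(n)$ is constant, $\gamma_n$ is non-decreasing in $n$. If $i(n)<i(N)$ and $\gamma_n(k)>0$, then $k\notin H_{i(N)}$ and $\gamma_N(k)=1$. So the $\gamma_n$ increase and the $Q_n$ decrease. They form a neighbourhood base because $Q_n\subseteq H_{i(n)}$.

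a) $Q_n$ consists of $a=2\lceil\ell_n/4\rceil-1$ consecutive classes in $\Z/p_i\Z$, each of measure $1/m_{i+1}$. We have $\ell_n/4\le a\le\ell_n$ and $a\le\lceil p_i/2\rceil$. The last inequality gives $\rho_{Q_n}(k)=\min\{1,|k|_i/a\}$, and all three claims follow.

b) $Y_n$ consists of $\min\{p_i,2\lceil\ell_n\rceil-1\}\in[\ell_n,3\ell_n]$ classes. Hence
\[
\max\{\phi_n/3,m_i\}\le1/\lambda_K(Y_n)\le\phi_n,
\]
with equality on the right if $\phi_n=m_{i+1}$. This proves the claim unless $m_i<\phi_{n-L}\le\phi_n<m_{i+1}$. In that case \eqref{eq:adapted} gives $\phi_{n-L}\le\phi_n/3$, provided $c\,100^L\ge3$.

c) Define $J_1$ recursively: $n$ belongs to $J_1$ if it is the first index with its value of $i(n)$, or if $b_n\phi_n\ge2b_{n'}\phi_{n'}$ for the largest $n'<n$ in $J_1$.\footnote{This selection is modelled on the lacunary discretization of concave functions used in interpolation theory, see \cite{BK}. Summing over all $n$ would lose a logarithm where the growth is exactly linear.} In both cases $\phi_n>\phi_{n-1}$ if $n>0$; in the second case this follows from $b_{n-1}\phi_{n-1}<2b_{n'}\phi_{n'}$. Along the elements of $J_1$ with $i(n)=i$, the numbers $\phi_n$ exceed $m_i\ge2^i$ and at least double at each step. So $\sum_{n\in J_1}1/\phi_n<\infty$.

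d) Let $n'$ be the largest element of $J_1$ with $n'\le N$. Then $i(n')=i(N)=:i$ and $b_N\phi_N<2b_{n'}\phi_{n'}$. If $k\notin Y_N$, then $\psi(k)\ge b_{n'}\gamma_{n'}(k)\ge b_{n'}\phi_{n'}/\phi_N>b_N/2$.

Now let $k\in Y_N$. The terms of $\psi(k)$ with $n>N$ add up to at most $b_N$. Those with $i(n)<i$ vanish, because $k\in H_i$. If $\phi_N=m_{i+1}$, then $k\in H_{i+1}$ and the remaining terms vanish too. Otherwise each remaining term is at most $b_n\phi_n/\phi_N$. By the definition of $J_1$ and by \eqref{eq:adapted}, their sum is at most $2b_{n'}\phi_{n'}/\phi_N\le2b_N/c$.
\end{proof}

\subsection{Rank zero}\label{subsec:zero}

Let $d=0$, so that $K=G$, and let $F$ satisfy (T1). Suppose that $(\phi_n)$ is non-decreasing and that, for some fixed $L'$,
\begin{equation}\label{eq:sandwich}
F(b_{n-L'})\le\phi_n\le F(b_n)\qquad\text{for large }n.
\end{equation}
The step function with value $\phi_n$ on $(b_{n+1},b_n]$ is $\approx F$. So it satisfies (T1), and $(\phi_n)$ is adapted to some chain. Parts b) and d) of Lemma~\ref{lem:cells} now show:
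\begin{equation}\label{eq:zero-profile}
\text{Every norm $\nm\asymp\psi$ has profile $V\approx F$.}
\end{equation}
Indeed, $V(Cb_n)\le1/\lambda(Y_n)\le F(b_n)$ and $V(b_n/C)\ge1/\lambda(Y_n)\ge F(b_{n-L-L'})$ for large $n$.

\medskip\noindent\emph{Construction under (T1) and (T2).} Let $c$ be the constant in (T2), choose $L'$ with $b_{L'}\le c$, and call $n$ \emph{good} if $b_nF(b_n)\ge c\,b_{L'+1}$. All $n\le L'$ are good. If $F(b_j)>F(b_{j-1})$, then $F(\eps/2)>F(\eps)$ for some $\eps\in[b_j,b_{j-1}]$. Hence $F(b_{j+L'})\ge F(c\eps)\ge c/b_{j-1}$, which says that $j+L'$ is good.

Put $\phi_n:=F(b_{n'})$, where $n'$ is the largest good index not exceeding $n$. For $n\ge L'$ the preceding observation gives $F(b_{n-L'})=F(b_{n'-L'})\le\phi_n$, so \eqref{eq:sandwich} holds. Moreover, $\phi_n>\phi_{n-1}$ is possible only for good $n$. By Lemma~\ref{lem:cells}a and c we get $\lambda(Q_n)\le1/\phi_n=O(b_n)$ for $n\in J_1$. So Proposition~\ref{prop:window} and Remark~\ref{rem:tail} apply to $(Q_n,b_n)_{n\in J_1}$. They give windows $W,W'$ whose norms are $\asymp\psi$, and whose profiles are therefore $\approx F$.

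\medskip\noindent\emph{Construction under (T1) alone.} Take $\phi_n=F(b_n)$. For $n$ beyond some $n_0$, Lemma~\ref{lem:scatter} applies with $P=Q_n$, $Z=G$ and $s=\lfloor10^{-3}/\lambda(4Q_n)\rfloor$. It gives a set $E_n$ with $\lambda(E_n)\ge10^{-4}$, so that $\nm_{E_n}\asymp\gamma_n$ uniformly in $n$. Summing over $n\in J_1$, $n\ge n_0$, put
\[
\nu:=\frac{\sum b_n\mu_{E_n}}{\sum b_n},\qquad\nm:=\frac{\sum b_n\nm_{E_n}}{\sum b_n}\asymp\psi.
\]
Then $\nm$ is a norm. Every invariant probability measure on a full shift, ergodic or not, has a generic point \cite{Si}.\footnote{Apply this to $\sigma$ and to $\sigma^{-1}$, and join the two relevant half-sequences, to get two-sided averages.} If $x$ is generic for $\nu$, then $d_1(\sigma^ix,\sigma^jx)=\|(i-j)\alpha\|$. So $x$ is mean almost periodic with $\Lambda_x=\Lambda$, and $\cN_\bullet(\cO(x))\approx F$ by \eqref{eq:zero-profile} and Lemma~\ref{lem:dictionary}a.

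\subsection{Finite positive rank}\label{subsec:finite}

Let $1\le d<\infty$ and let $F$ be $\Lambda$-admissible. If \eqref{eq:exception} holds, take $W=\{(t,0):|t|<1/10\}$. It has null boundary and $\|(t,k)\|_W\asymp|t|+1_{\{k\ne0\}}$, so its profile is $\approx\eps^{-1}$. In the rest of this subsection we assume that \eqref{eq:exception} fails. We first divide the growth of $F$ between $\R^d$ and $K$.

\begin{lemma}\label{lem:split}
There are a non-decreasing sequence $u_n\in\{1,2,4,8,\dots\}$ and a sequence $(\phi_n)$ with
\begin{equation}\label{eq:split}
F(b_n)\asymp(u_n/b_n)^d\phi_n,
\end{equation}
where $\phi_n=1$ in type I, and $(\phi_n)$ is adapted to a chain in $K$ in types II and III.
\end{lemma}

\begin{proof}
Put $v_n:=\max_{j\le n}b_j^dF(b_j)\ge1$. By (G$_d$), $v_n\asymp b_n^dF(b_n)$. In type I let $u_n$ be the largest power of $2$ not exceeding $v_n^{1/d}$. In the other types fix any chain.

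In type II we have $v_n\to\infty$. Let $\phi_n$ be the largest $m_i\le v_n$. Then \eqref{eq:adapted} is void, and $\phi_n\asymp v_n$ because the $p_i$ are bounded. Take $u_n=1$.

In type III enlarge each interval from (S$_d$) to the smallest interval of the form $[b_{n'},b_n]$ containing it. By Lemma~\ref{lem:invariance}b this changes the constant by a fixed factor only. As $(b_n/b_{n'})^{d+1}\le CF(b_{n'})/F(b_n)$, we get
\[
v_{n'}/v_n\ge c\,\bigl(F(b_{n'})/F(b_n)\bigr)^{1/(d+1)},
\]
which tends to infinity along these intervals. So we can select indices $n_0<n_0'<n_1<n_1'<\dots$ such that
\[
v_{n_i'}\ge p_iv_{n_i}\qquad\text{and}\qquad b_Nv_N\ge c\,b_nv_n\quad(n_i\le n\le N\le n_i'),
\]
with $c$ independent of $i$. Put $\phi_n=1$ for $n\le n_0$, and
\[
\phi_n:=\min\{m_{i+1},\,m_iv_n/v_{n_i}\}\qquad(n_i\le n\le n_{i+1}).
\]
The definitions agree at the endpoints. If $m_i<\phi_n\le\phi_N<m_{i+1}$, then $n,N\in(n_i,n_i')$ and $\phi_N/\phi_n=v_N/v_n$. So $(\phi_n)$ is adapted. Finally $v_n/\phi_n\ge1$ is non-decreasing, and we let $u_n$ be the largest power of $2$ not exceeding $(v_n/\phi_n)^{1/d}$.
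\end{proof}

In types II and III take $Q_n,Y_n,\gamma_n,J_1,\psi$ from Lemma~\ref{lem:cells}. In type I put $Q_n=Y_n=\{0\}$, $\gamma_n=\psi=1_{K\setminus\{0\}}$ and $J_1=\{0\}$. Then parts a), c) and d) of that lemma hold in all types, and $\lambda_K(Y_n)\asymp1/\phi_n$. For the Euclidean factor define
\[
J_0:=\{0\}\cup\{n\ge1:u_n>u_{n-1}\},\qquad\omega(r):=\sum_{n\in J_0}\min\{b_n,u_nr\}.
\]
The function $\omega$ is non-decreasing, and $\omega(r)\ge r$ for $r\le1$. Since $u_n$ at least doubles along $J_0$, and the last $n\in J_0$ with $n\le N$ has $u_n=u_N$,
\begin{equation}\label{eq:omega}
b_N\le\omega(b_N/u_N)\le3b_N.
\end{equation}

We now choose the cells. Let $J=J_0\cup J_1$ if $d=1$, and $J=\N_0$ if $d\ge2$. This set is infinite because \eqref{eq:exception} fails. For $n\in J$ let $\bar n$ be the largest element of $J_1$ not exceeding $n$, and put
\begin{gather*}
\kappa_n:=\begin{cases}u_n&\text{if }n\in J_0,\\ b_n^{1/2}+1_{J_1}(n)/\phi_n&\text{if }n\in J\setminus J_0,\end{cases}
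\qquad r_n:=\frac1{10}\min_{j\in J,\,j\le n}\frac{b_j}{\kappa_j},\\
P_n:=\{(t,k):|t|<r_n,\ k\in Q_{\bar n}\}.
\end{gather*}
As $r_n\le b_n^{1/2}/10$, the $P_n$ are decreasing cells that form a neighbourhood base. They satisfy $\lambda(4P_n)\le4^{d+1}\lambda(P_n)$. Also $\lambda(P_n)=(2r_n)^d\lambda_K(Q_{\bar n})\le b_n$. This is clear if $d\ge2$ or $n\in J_0$. In the remaining case $d=1$ and $n\in J_1$, so $2r_n\le b_n\phi_n$ and $\lambda_K(Q_{\bar n})\le1/\phi_n$. Thus \eqref{eq:hypotheses} holds, and we obtain windows $W$ and $W'$.

It remains to compute their profiles. The product structure of $P_n$ gives
\[
1-\rho_{P_n}(t,k)=\bigl(1-\rho_{Q_{\bar n}}(k)\bigr)\prod_{l=1}^d\max\Bigl\{0,1-\frac{|t_l|}{2r_n}\Bigr\},
\]
so $\rho_{P_n}(t,k)\asymp\min\{1,|t|/r_n\}+\gamma_{\bar n}(k)$ uniformly in $n$, and Remark~\ref{rem:tail} applies. Using $\sum_{n\ge j}b_n\le2b_j$, we find $\sum_{n\in J}b_n\gamma_{\bar n}\asymp\psi$ and
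\[
\sum_{n\in J}b_n\min\Bigl\{1,\frac{|t|}{r_n}\Bigr\}
=\sum_{n\in J}b_n\max_{j\in J,\,j\le n}\min\Bigl\{1,\frac{10\kappa_j|t|}{b_j}\Bigr\}
\asymp\sum_{j\in J}\min\{b_j,\kappa_j|t|\}\asymp\omega(|t|).
\]
The last step holds because $\sum_{j\in J\setminus J_0}\kappa_j<\infty$ by Lemma~\ref{lem:cells}c, and $|t|\le\omega(|t|)$. Hence the norms of both windows are $\asymp\omega(|t|)+\psi(k)$.

By \eqref{eq:omega} and Lemma~\ref{lem:cells}d, the set $\{|t|<b_N/u_N\}\times Y_N$ lies between the balls $B(b_N/C)$ and $B(Cb_N)$ of either norm. By \eqref{eq:split} its measure is $\asymp1/F(b_N)$. Since $d\ge1$, condition (G$_d$) allows us to trade a constant factor in the value of $F$ for a constant factor in its argument. So both profiles are $\approx F$.

\subsection{Infinite rank}\label{subsec:infinite}

Let $d=\infty$ and assume (G$_\infty$); we may take $M\ge100$ there. In this subsection $b_n:=M^{-n}$ and $f_n:=F(b_n)$, so $f_n/f_{n-1}\to\infty$. The cells will be Bohr sets whose rank grows very slowly.\footnote{The doubling estimate \eqref{eq:doubling} is standard, and the choice of a regular radius by a maximal inequality is Bourgain's idea \cite{Bo}; see \cite[Sec.~4.4]{TV} for both.} Choose integers $1\le D_1\le D_2\le\dots$ tending to infinity with
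\begin{equation}\label{eq:slow}
D_n=o(n),\qquad D_n^2=o\bigl(\log(f_n/f_{n-1})\bigr).
\end{equation}
List the characters of $G$ as $\chi_1,\chi_2,\dots:G\to\R/\Z$, with $\chi_1$ surjective, and write $|\cdot|$ for the distance to $0$ in $\R/\Z$. Choose positive weights $w_j\to0$ with $w_1=1$ and with $w_j\le1/(4f_n)$ whenever $D_n<j$. For each $j$ these are finitely many constraints. Put
\[
\gamma(g):=\max_jw_j|\chi_j(g)|,\qquad\beta(r):=\lambda\{\gamma<r\}.
\]
Then $\gamma$ is a norm, $\beta(r)\le2r$, and
\begin{equation}\label{eq:doubling}
\beta(2r)\le4^{D_n}\beta(r)\qquad\text{for }r\ge1/(4f_n).
\end{equation}
To see this, cut $[-2r/w_j,2r/w_j)$ into four equal half-open intervals for each $j\le D_n$. This covers $\{\gamma<2r\}$ by $4^{D_n}$ sets. In each of them all differences have $\gamma<r$, since $w_j|\chi_j|\le r/2$ for $j>D_n$.

From now on $n$ is large. Let $t_n:=\sup\{r:\beta(r)\le1/f_n\}$. Then $t_n\ge1/(2f_n)$ and $\beta(t_n)\le1/f_n<\beta(2t_n)$. For $k=\lceil\log_2(2t_{n-1}/t_n)\rceil$, estimate \eqref{eq:doubling} gives $1/f_{n-1}<\beta(2^kt_n)\le4^{kD_n}/f_n$. By \eqref{eq:slow}, $k/D_n\to\infty$. After discarding finitely many indices we therefore have
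\begin{equation}\label{eq:gaps}
t_n\le16^{-D_n}t_{n-1}/(2M).
\end{equation}

Apply the weak type $(1,1)$ inequality for the Hardy--Littlewood maximal function to the image under $\gamma$ of $\lambda$ restricted to $\{\gamma<2t_n\}$. It gives $r_n\in[t_n/2,t_n]$ with
\[
\lambda\{r_n-\eta\le\gamma\le r_n\}\le20\,\beta(2t_n)\,\eta/t_n\qquad\text{for all }\eta>0.
\]
In particular $P_n:=\{\gamma<r_n\}$ is a cell. By \eqref{eq:doubling}, $\beta(2t_n)\le16^{D_n}\lambda(P_n)$. Since $P_n\setminus(P_n+g)\subseteq\{r_n-\gamma(g)\le\gamma<r_n\}$, it follows that
\begin{equation}\label{eq:regular}
\rho_{P_n}(g)\le20\cdot16^{D_n}\gamma(g)/t_n.
\end{equation}
By \eqref{eq:gaps} the $P_n$ decrease and form a neighbourhood base. Moreover $\lambda(P_n)\le1/f_n=O(b_n)$ and $\lambda(4P_n)\le16^{D_n}\lambda(P_n)$. So \eqref{eq:hypotheses} holds, and we obtain windows $W,W'$ with norms $\asymp\Psi:=\sum_{n\ge n_0}b_n\rho_{P_n}$.

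Let $N\ge n_0$. Outside $2P_N$ we have $\Psi\ge b_N$. On $P_N$, \eqref{eq:gaps} and \eqref{eq:regular} give
\[
\Psi\le\sum_{n_0\le n<N}20\,b_n(2M)^{n-N}+\sum_{n\ge N}b_n\le22\,b_N.
\]
For large $N$, \eqref{eq:slow} and \eqref{eq:doubling} yield
\[
\lambda(P_N)\ge16^{-D_N}/f_N\ge1/f_{N+1},\qquad\lambda(2P_N)\le4^{D_N}/f_N\le1/f_{N-1}.
\]
Thus the profile $V$ of either window satisfies $V(Cb_N)\le f_{N+1}$ and $V(b_N/C)\ge f_{N-1}$, that is, $V\approx F$.

\subsection{Proofs of the theorems}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
(ii) $\Rightarrow$ (i): This is \eqref{eq:minimal}.

(i) $\Rightarrow$ (iii): By Lemma~\ref{lem:dictionary}b, $F$ is $\approx$-equivalent to the profile of a norm $\nm_f$. That profile is admissible by Proposition~\ref{prop:necessary} and Lemma~\ref{lem:coding}a. So $F$ is admissible by Lemma~\ref{lem:invariance}a.

(iii) $\Rightarrow$ (ii): Subsections~\ref{subsec:zero}--\ref{subsec:infinite} provide a window $W$ with null boundary such that $\nm_W$ is a norm with profile $\approx F$. Apply Lemma~\ref{lem:dictionary}c.
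\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:additions}]
a) If \eqref{eq:exception} fails, the same subsections provide the window $W'$, and Lemma~\ref{lem:dictionary}b applies to $\mu_{W'}$. If it holds, use Lemmas~\ref{lem:dictionary}b and~\ref{lem:coding}b.

b) If $\Lambda_x=\Lambda$, the completion that defines $\Lambda_x$ is isomorphic to $G$, and its metric is given by a norm. So necessity follows from Lemma~\ref{lem:dictionary}a, Proposition~\ref{prop:necessary} and Lemma~\ref{lem:invariance}a. For $d\ge1$, sufficiency follows from Theorem~\ref{theo:main}, since the proof of Lemma~\ref{lem:dictionary}b shows that generic points have $\Lambda_x=\Lambda$. For $d=0$ it is the second construction in Subsection~\ref{subsec:zero}.
\end{proof}

\section{Examples and an application to block codes}\label{sec:examples}

\begin{example}[Circle rotations]
The spectrum of an irrational circle rotation has rank $1$ and type I, which gives \eqref{eq:summary}. For instance, the classes of $\eps^{-1}\log\log(1/\eps)$, of $\eps^{-a}(\log(1/\eps))^b$ with $a>1$ and $b\in\R$, and of $\exp(\exp(1/\eps))$ all occur with full support, for every rotation number. For the golden rotation and $F=\eps^{-s/(s-1)}$ one recovers \cite[Prop.~4.1]{KK}.
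\end{example}

\begin{example}[Exact power laws]
By Definition~\ref{def:admissible}, the profile $\eps^{-a}$ is $\Lambda$-admissible in exactly these cases:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$d=0$&type I&type II&type III&$d=\infty$\\\hline
$a\ge1$&$a\ge d$&$a>d$&$a\ge d+1$&never
\end{tabular}
\end{center}
Suppose, for example, that $\Lambda$ is generated by all roots of unity and one element of infinite order. Then no orbit has covering numbers $\approx\eps^{-3/2}$. Yet amorphic complexity $3/2$ does occur, by the next result.
\end{example}

Distinct amorphic complexities rule out a block code in one direction. The full invariant can rule out both directions, even when the complexities agree.

\begin{corollary}\label{cor:antichain}
Let $\Lambda$ be a countably infinite subgroup of the circle, of rank $d$, and let $a\in[\max\{1,d\},\infty]$. There is a continuum of ergodic measures on $\{0,1\}^\Z$ such that
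\begin{compactenum}[a)]
\item each of them has discrete spectrum $\Lambda$ and full support,
\item all their generic orbits have amorphic complexity $a$, and
\item no block code maps a generic point of one of them to a generic point of another.
\end{compactenum}
\end{corollary}

\begin{proof}
Take a continuum of infinite sets $I\subseteq\N$ with pairwise finite intersections. Put $h(t)=at$ and $q=5$ if $a<\infty$, and $h(t)=t^2$ and $q=2$ if $a=\infty$. Define
\[
\log F_I(e^{-t}):=h(t)+(2j+1_I(j))^4\qquad\text{for }j^q\le t<(j+1)^q,\ j\in\N_0.
\]
The second summand is non-decreasing in $t$, and its jumps tend to infinity. So (G$_k$), (U$_k$) and (S$_k$) hold for all integers $1\le k\le a$; for (S$_k$) use intervals $[\eps_j/2,\eps_j]$ around the jumps. Condition (G$_1$) implies (T1) and (T2), and (G$_\infty$) holds if $a=\infty$. Hence $F_I$ is $\Lambda$-admissible, and $F_I\not\approx\eps^{-1}$. Let $\mu_I$ be the measure given by Theorem~\ref{theo:additions}a. Then a) holds. By Lemma~\ref{lem:dictionary}b all its generic orbits have covering numbers $\approx F_I$, and b) follows from $t^{-1}\log F_I(e^{-t})\to a$.

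Suppose that a block code maps a $\mu_{I'}$-generic point to a $\mu_I$-generic point, where $I\ne I'$. By \eqref{eq:code} there is $M$ such that $F_I(\eps)\le F_{I'}(\eps/M)$ for small $\eps$. But for large $j\in I\setminus I'$ and $\eps=\exp(-j^q)$,
\[
\log F_I(\eps)-\log F_{I'}(\eps/M)\ge32j^3-O(j^2)>0.\qedhere
\]
\end{proof}

\begin{remark}[$\cB$-free sequences]
We do not determine which classes are attained by $\cB$-free sequences, but they form only a part of the range. Let $\cB$ be an infinite, primitive, taut Besicovitch set with odometer $G$ and window $W$, see \cite[Sec.~3.1]{KK}. Then $\nm_W$ is a norm, and $\|nr\alpha\|_W\le\|r\alpha\|_W$ for all integers $n,r$ \cite[Prop.~3.4]{KK}. By continuity, $\|h\|_W\le\|g\|_W$ whenever $h\in\overline{\Z g}$.

An infinite primitive set involves infinitely many primes $p$. For such a prime let $G_p\ne\{0\}$ be the $p$-component of $G$, and let $\eps_p=\max_{G_p}\nm_W$. If $g$ lies outside the subgroup of index $p$, then $\overline{\Z g}\supseteq G_p$, and so $\|g\|_W\ge\eps_p$. Hence $B(\eps_p)$ lies in that subgroup, and $B(2\eps_p)\supseteq B(\eps_p)+G_p$ contains $p$ disjoint translates of it. Thus $V(\eps_p)\ge pV(2\eps_p)$, and $V$ is not $\approx$-equivalent to any power law. By Theorem~\ref{theo:main}, other sequences with the same spectrum attain every power law $\eps^{-a}$ with $a\ge1$.
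\end{remark}

\section{Remaining proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:invariance}}\label{subsec:invariance}

By monotonicity, \eqref{eq:order} holds with $c=\kappa^{-a}$ for all pairs with $\eps/\delta\le\kappa$. So pairs of bounded ratio can always be ignored.

b) A pair in $[\delta'/M,M\eps']$ with $\eps/\delta>4M^2$ satisfies $\delta'<2M\delta<\eps/(2M)<\eps'$. Apply the hypothesis to the two middle numbers and use monotonicity.

a) Suppose that (G$_d$) or (T1) is known for arguments up to $\eps_0$. For $\delta\le\eps_0<\eps$ use the pair $(\delta,\eps_0)$ and decrease $c$. Condition (T2) is trivial for $\eps\ge\eps_0$ once $c\le\eps_0$. The other three conditions concern small arguments only.

Now let $F'\approx F$ with constant $M$. For small $\eps$ and $\eps/\delta>M^2$,
\[
F'(\eps)\le F(\eps/M)\le F(M\delta)\le F'(\delta).
\]
This transfers (G$_d$), (G$_\infty$) and (T1) to $F'$. It also transfers (S$_d$), with the intervals $[\delta_j/M,M\eps_j]$. The case of (U$_d$) is immediate. Finally, if $F'(\eps/2)>F'(\eps)$, then $F(\eps/(2M))>F(M\eps)$. So $F(\eps'/2)>F(\eps')$ for some $\eps'\in[\eps/(2M),M\eps]$, and (T2) for $F$ gives $F'(c\eps/(2M^2))\ge F(c\eps')\ge c/(M\eps)$.\qed

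\subsection{Proof of Lemma~\ref{lem:scatter}}\label{subsec:scatter}

We use a random choice followed by deletions, as in \cite[Ch.~3]{AS}. Pick $z_1,\dots,z_{2s}$ independently and uniformly from $Z$. Each of them falls into a given translate of $4P$ with probability at most $q:=\lambda(4P)/\lambda(Z)\le10^{-3}/s$.

Call $\{i,j\}$ \emph{close} if $i\ne j$ and $z_i-z_j\in4P$. The expected number of close pairs is at most $2s^2q$, so there are more than $s$ of them with probability at most $0.002$.

Let $k=\lceil s/6\rceil\ge5$. Consider $k$ ordered pairs $(i_1,j_1),\dots,(i_k,j_k)$ with $2k$ distinct entries and $i_1<\dots<i_k$. Call them \emph{aligned} if $z_{i_l}-z_{j_l}\in z_{i_1}-z_{j_1}+4P$ for $l=2,\dots,k$. This has probability at most $q^{k-1}$. The number of such families is at most $\binom{4s^2}{k}\le(66s)^k$. So an aligned family exists with probability at most
\[
66s\,(66sq)^{k-1}\le396\,k\,(0.066)^{k-1}<0.04.
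\]

Fix an outcome with at most $s$ close pairs and no aligned family. Delete one point from each close pair, and then further points until $s$ remain; call them $z_1,\dots,z_s$. The sets $z_i+P$ are disjoint, so $\lambda(E)=s\lambda(P)$. The upper bound for $\nm_E$ follows from $\nm_E\le s\nm_P$.

For the lower bound note that $z_i+P$ meets $z_j+P+g$ only if
\begin{equation}\label{eq:meet}
z_i-z_j\in g+2P.
\end{equation}
If $g\in2P$, this forces $i=j$, and so $\|g\|_E=2\lambda(E)\rho_P(g)$. If $g\notin2P$, it forces $i\ne j$. As no close pairs are left, each index occurs at most once as $i$ and at most once as $j$ in \eqref{eq:meet}. Hence each solution $(i,j)$ shares an index with at most two others. From more than $s/2$ solutions we could therefore select $k$ with distinct entries, and these would be aligned. So there are at most $s/2$ solutions. It follows that $\lambda(E\cap(E+g))\le\lambda(E)/2$, i.e.\ $\|g\|_E\ge\lambda(E)=\lambda(E)\rho_P(g)$.\qed

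\subsection{Proof of Proposition~\ref{prop:window}}\label{subsec:window}

Choose $C_0$ with $C_0b_n\ge30\lambda(P_n)$ for all $n$, and put
\[
s_n:=\lceil C_0b_n/\lambda(P_n)\rceil\ge30,\qquad e_n:=s_n\lambda(P_n)\in[C_0b_n,2C_0b_n].
\]
By \eqref{eq:hypotheses}, $\sum_{m>n}e_m\le e_n/40$ and $s_n\lambda(4P_n)=O(50^{-n})$. Fix $n_0\ge1$ such that $s_n\lambda(4P_n)\le10^{-3}4^{-n}$ for $n\ge n_0$. All indices below are at least $n_0$. Put $\Sigma:=\sum_ne_n\rho_{P_n}$; this is comparable to the sum in the proposition. Since $\bigcap_n2P_n=\{0\}$, it vanishes only at $0$.

\medskip\noindent\emph{The window $W$.} We construct decreasing compact sets $Z_n$ with $4^{-n}\le\lambda(Z_n)\le2\cdot4^{-n}$, starting from any such $Z_{n_0}$. Given $Z_n$, Lemma~\ref{lem:scatter} provides centres $z_{n,1},\dots,z_{n,s_n}\in Z_n$ and the set $E_n=\bigcup_i(z_{n,i}+P_n)$ of measure $e_n$. The set $Z_n\setminus\bigcup_i(z_{n,i}+4P_n)$ has measure greater than $4^{-n}/2$. As $\lambda$ is inner regular and has no atoms, we can choose $Z_{n+1}$ inside it. Let
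\[
W:=\bigcup_nE_n,
\]
and call the sets $z_{n,i}+P_n$ the \emph{pieces of level $n$}. A boundary point of $W$ lies on the boundary of a piece, or it is a limit of points from pieces whose levels tend to infinity. In the second case it belongs to $\bigcap_nZ_n$. Hence $\lambda(\partial W)=0$.

By construction, the centres of two distinct pieces of levels $n\le m$ do not differ by an element of $4P_n$. So all pieces are disjoint. Moreover, two such pieces stay disjoint when one of them is translated by an element of $2P_n$.

Let $g\ne0$, let $N$ be the first index with $g\notin2P_N$, and put $U=\bigcup_{m\ge N}E_m$. The disjointness just noted gives
\[
\lambda(W\setminus(W+g))=\sum_{n<N}e_n\rho_{P_n}(g)+\lambda(U\setminus(U+g)).
\]
By Lemma~\ref{lem:scatter},
\[
\lambda(U\setminus(U+g))\ge\lambda(E_N\setminus(E_N+g))-\sum_{m>N}e_m\ge\frac{19}{40}e_N\ge\frac13\sum_{m\ge N}e_m.
\]
Since $\rho_{P_m}(g)=1$ for $m\ge N$, we conclude that
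\begin{equation}\label{eq:W}
\tfrac23\Sigma\le\nm_W\le2\Sigma.
\end{equation}

\medskip\noindent\emph{The window $W'$.} As in \cite[Sec.~4.3]{KK}, we create all words by small changes of the window. For indices $n_1<n_2<\dots$ and points $y_j\in G$ define
\[
1_{W'}:=1_W+\sum_j1_{y_j+P_{n_j}}\pmod 2.
\]
The sum is finite a.e., because $\sum_n\lambda(P_n)<\infty$. For every such choice,
\[
\bigl|\,\|g\|_{W'}-\|g\|_W\bigr|\le\sum_n\|g\|_{P_n}=\sum_n\frac{2e_n}{s_n}\rho_{P_n}(g)\le\frac1{15}\Sigma(g),
\]
so $\nm_{W'}\asymp\Sigma$ by \eqref{eq:W}. It remains to choose the $n_j$ and $y_j$, one at a time.

Let $W^*$ be the window reached so far, and let $w$ be a word of length $L$ with positive $\mu_{W^*}$-measure. Let $R$ be the set of all $h$ for which $\varphi_{W^*}(h)$ shows $w$ at the positions $0,\dots,L-1$. Take $n$ larger than all indices used before, and so large that $i\alpha\notin2P_n$ for $0<|i|<L$. Choose $y$ with $\lambda(R\cap(y+P_n))>0$. Given $0\le k<L$, replace $W^*$ by $W^*\triangle(y+k\alpha+P_n)$. For $h\in R\cap(y+P_n)$ this changes the letter of $w$ at position $k$ and no other letter of $w$. So the changed word now has positive measure. Some word of length $L$ always has positive measure, so at most $L$ such steps give positive measure to any prescribed word of length $L$.

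We treat all finite words in turn. A step with index $n$ changes the measure of a word of length $L$ by at most $L\lambda(P_n)$. Once a word has reached a measure $\eta>0$, we use from then on only indices $n\ge n^*$, where $L\sum_{n\ge n^*}\lambda(P_n)<\eta/2$. Then every word has positive $\mu_{W'}$-measure.\qed

\end{document}
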